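# A short proof of the Bonami–Révész concentration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorems of Bonami and Révész on $L^p$ concentration of idempotent trigonometric polynomials, including all constants and all statements about gaps. The main observation is that, when $p$ is not an even integer, $|f|^p$ can imitate any even weight. This gives full concentration on measurable sets for every such $p>0$, including the range $p\le1$ that they left open.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=\exp(2\pi ix)$. An *idempotent* is a polynomial $f(x)=\sum_{h\in H}e(hx)$, where the spectrum $H\subset\mathbb Z$ is finite and nonempty. Translating $H$ does not change $|f|$, so one may equally require $H\subset\mathbb N$. We say that $f$ has *gaps $>N$* if distinct elements of $H$ differ by more than $N$.

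Throughout, $E=-E$ is a measurable subset of $\mathbb T$ of positive measure. For a nonzero weight $w\ge0$ put $\rho_E(w)=\int_Ew\big/\int_{\mathbb T}w$. With $f$ ranging over idempotents, define

$$C_p(E)=\sup_f\rho_E(|f|^p),\qquad G_p(E)=\inf_N\ \sup_{f\text{ has gaps}>N}\rho_E(|f|^p).$$

The levels of concentration for open sets and for measurable sets are

$$c_p=\inf_{E\text{ open}}C_p(E),\qquad \gamma_p=\inf_EC_p(E).$$

Clearly $G_p(E)\le C_p(E)\le1$ and $\gamma_p\le c_p$.

**Theorem.**

- **(a)** If $p>0$ is not an even integer, then $G_p(E)=1$ for every $E$. Thus $\gamma_p=c_p=1$, also with arbitrarily large gaps.
- **(b)** If $p\ge4$ is an even integer, then $G_p(E)=C_p(E)$ for every $E$, and $0.483<\gamma_p\le c_p\le\frac12$. Moreover $\gamma_4>0.495$.
- **(c)** We have $\gamma_2=c_2=\kappa$, where $\kappa=\sup_{x>0}\frac{2\sin^2x}{\pi x}=0.46\ldots$ On the other hand, $\inf_{E\text{ open}}G_2(E)=0$.

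### Previous results

The lower bound $\kappa$ for $p=2$ is due to Ash, Jones and Saffari (see [1]). Its sharpness is due to Déchamps-Gondim, Piquard-Lust and Queffélec [5]. Anderson, Ash, Jones, Rider and Saffari [1] proved $\gamma_p>0$ for $p>1$ and conjectured that concentration fails for $p=1$.

Bonami and Révész [3, Theorems 7 and 8] disproved this conjecture. Their two main theorems consist of (b), (c) and the following parts of (a):

- the case of open sets;
- the case of measurable sets when $p>1$;
- a positive level of concentration, with gaps, for measurable sets when $1/2<p\le1$.

They asked whether $\gamma_p>0$ for $p\le1/2$, and whether $\gamma_p=1$ for $1/2<p\le1$. In [4] they proved $\gamma_1>0.96$ and simplified the case $p=2$. See [2] for a survey. I know of no later improvement or simplification.

### What is new

The proof in [3] constructs polynomials peaking at $0$ and $1/2$, and then studies concentration on two finite grids. To reach measurable sets it uses the metric Diophantine theorems of Khintchine, Szüsz and Schmidt, the inequalities of Bernstein and Marcinkiewicz–Zygmund, and martingale inequalities.

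Our constructions need none of this. Part (a) is proved in §§2–3 by one argument, valid for all non-even $p$ and all $E$. It answers both questions above. The even exponents take two further lemmas (§4) and three short upper bounds (§5).

Section 6 is not needed for the Theorem. It deduces from the same lemmas that $\gamma_p=c_p$ for every $p>0$. For $p\ge1$ this was conjectured in [1, §1.2], in a different normalization.

### Tools

Besides Parseval's identity, the Riemann–Lebesgue lemma, Weierstrass approximation and Lebesgue's density theorem, we use two textbook facts.

- **Fejér–Lebesgue.** The Fejér means of $u\in L^1(\mathbb T)$ converge to $u$ in $L^1$ and at every Lebesgue point of $u$.
- **Weyl.** If $\alpha$ is irrational and $u$ is Riemann integrable on $\mathbb T$, then $\frac1N\sum_{n=0}^{N-1}u(n\alpha)\to\int_{\mathbb T}u$.

## 2. Marginals

Fix $p>0$. A *marginal* is a function of the form

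$$F(x)=\int_{\mathbb T^d}|f(x,y)|^p\,dy,\qquad f(x,y)=\sum_{m\in S}e(h_mx+m\cdot y),$$

where $d\ge1$, the set $S\subset\mathbb Z^d$ is finite and nonempty, and $h_m\in\mathbb Z$. So the coefficients of $f$ equal $1$, and its terms have *distinct $y$-frequencies*.

A product of marginals is a marginal: use separate $y$-variables for the factors. If $F$ is a marginal, so is each dilate $F(nx)$, $n\in\mathbb Z$.

The next lemma is a form of the Riesz product device of [3, §3], which is credited there to Tao.

**Lemma 1.** *Every marginal $F$ satisfies $G_p(E)\ge\rho_E(F)$.*

*Proof.* For a positive integer $R$ let $v_R=(R,R^2,\dots,R^d)$. For each nonzero $m\in\mathbb Z^d$ we have $|m\cdot v_R|\to\infty$ as $R\to\infty$. Hence, for every continuous $\Phi$ on $\mathbb T^{1+d}$,

$$\lim_{R\to\infty}\int_E\Phi(x,xv_R)\,dx=\int_E\int_{\mathbb T^d}\Phi(x,y)\,dy\,dx.\tag{1}$$

Indeed, this holds for characters by the Riemann–Lebesgue lemma, and then for all $\Phi$ by uniform approximation.

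The polynomial $f_R(x)=f(x,xv_R)$ has frequencies $h_m+m\cdot v_R$, $m\in S$, whose mutual distances tend to infinity. So for large $R$ it is an idempotent with gaps as large as we wish. Applying (1) with $\Phi=|f|^p$, on $E$ and on $\mathbb T$, gives $\rho_E(|f_R|^p)\to\rho_E(F)$. ∎

## 3. Proof of (a)

Let $W$ be the uniform closure of the set of positive multiples of marginals. It contains the positive constants and is closed under products and dilations.

**Proposition 2.** *If $p>0$ is not an even integer, then $W$ contains every nonnegative even continuous function.*

This implies (a). By Lemma 1, $G_p(E)\ge\rho_E(w)$ for every nonzero $w\in W$. The Fejér means $w_n$ of $\mathbf 1_E$ are nonnegative, even and continuous, and they converge to $\mathbf 1_E$ in $L^1$. Hence $G_p(E)\ge\rho_E(w_n)\to1$.

*Proof of Proposition 2.* It suffices to show that

$$\exp(t\cos2\pi x)\in W\quad\text{for every real }t\ne0.\tag{2}$$

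Products and dilations then give $\exp u\in W$ for every real cosine polynomial $u$. If $w\ge0$ is even and continuous, such polynomials approximate $\log(w+\delta)$ uniformly for each $\delta>0$, so $w\in W$.

Let $\varphi(s)$ be the multiple of $|1+e(s)|^p=|2\cos\pi s|^p$ that has mean $1$. Its Fourier coefficients $a_n=a_{-n}$ are real, and $a_0=1$. Integrating the derivative of $\cos^{p+1}(\pi s)\sin((2n+1)\pi s)$ over $[-\frac12,\frac12]$ gives $(2n+1)(a_n+a_{n+1})=(p+1)(a_n-a_{n+1})$. That is,

$$a_{n+1}=\frac{p-2n}{p+2n+2}\,a_n\qquad(n\ge0).$$

Since $p$ is not an even integer, no $a_n$ vanishes. Therefore

$$1>a_1>|a_2|>|a_3|>\cdots,$$

and the signs of the $a_n$ eventually alternate. (This sign pattern also underlies the examples of Mockenhaupt and Schlag [6] used in [3].)

Given $t$, choose $k\ge2$ such that $a_k$ has the sign of $t$. For $r\ge2$ consider

$$\bigl(1+e(x+ky_1+y_2+\dots+y_r)\bigr)\prod_{j=1}^r\bigl(1+e(y_j)\bigr).$$

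Its $y$-frequencies form the two cubes $\{0,1\}^r$ and $(k,1,\dots,1)+\{0,1\}^r$, which are disjoint because $k\ge2$. So

$$F_r(x)=\int_{\mathbb T^r}\varphi(x+ky_1+y_2+\dots+y_r)\prod_{j=1}^r\varphi(y_j)\,dy$$

is a positive multiple of a marginal. By Fubini's theorem, $\widehat{F_r}(n)=a_{kn}a_n^r$. As $r\to\infty$, the first harmonic dominates all the higher ones:

$$\sum_{|n|\ge2}|a_{kn}a_n^r|\le|a_2|^{r-2}\,\|\varphi\|_2^2=o(a_1^r).$$

Consequently, uniformly in $x$,

$$F_r(x)=1+\varepsilon_r\bigl(\cos2\pi x+o(1)\bigr),\qquad\text{where }\varepsilon_r=2a_ka_1^r\to0.$$

Since $\varepsilon_r$ has the sign of $t$, the integer $m_r=\lceil t/\varepsilon_r\rceil$ is positive, and so $F_r^{m_r}\in W$. Finally $m_r\varepsilon_r\to t$, so $m_r\log F_r(x)\to t\cos2\pi x$ uniformly. This proves (2). ∎

## 4. Even exponents: lower bounds

From now on $p\ge2$. Put $D_N(x)=\sum_{n=0}^{N-1}e(nx)$ and $d_N=\|D_N\|_p$. Since $|D_N(x)|=|\sin\pi Nx/\sin\pi x|$, we have

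$$|D_N(x)|\ge\frac{2N}\pi\ \text{ for }|x|\le\frac1{2N},\qquad\text{hence}\qquad d_N^p\ge\Bigl(\frac2\pi\Bigr)^pN^{p-1}.\tag{3}$$

We first pass from nonnegative coefficients to idempotents with gaps. Bonami and Révész [3] also use randomness, in the form of Bernoulli coefficients. We choose the frequencies at random instead, and Lemma 1 supplies the gaps.

**Lemma 3.** *Let $p\ge4$, and let $P\ne0$ be a trigonometric polynomial with nonnegative coefficients. Then $G_p(E)\ge\rho_E(|P|^p)$. In particular, $G_p(E)=C_p(E)$.*

*Proof.* Normalize so that $P(0)=1$. Let $h_0,\dots,h_{N-1}$ be independent random integers, each equal to $n$ with probability $\widehat P(n)$. Write

$$f_N(x,y)=\sum_{m=0}^{N-1}e(h_mx+my)=P(x)D_N(y)+\Delta(x,y).$$

For fixed $(x,y)$, the error $\Delta$ is the sum of the $N$ independent variables $(e(h_mx)-P(x))e(my)$. These have mean $0$ and modulus at most $2$.

In the expansion of $\mathbb E|\Delta|^4$, only terms whose four indices pair up can be nonzero. There are at most $3N^2$ of them, so $\mathbb E|\Delta|^4\le48N^2$. As $|\Delta|\le2N$, some choice of the $h_m$ satisfies

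$$\int_{\mathbb T^2}|\Delta|^p\le48N^2(2N)^{p-4}=o(d_N^p),$$

where we used (3). With this choice, Minkowski's inequality gives

$$\|f_N\|_{L^p(A\times\mathbb T)}=d_N\bigl(\|P\|_{L^p(A)}+o(1)\bigr)\qquad\text{for }A=E\text{ and }A=\mathbb T.$$

So the marginals $F_N(x)=\int|f_N(x,y)|^p\,dy$ satisfy $\rho_E(F_N)\to\rho_E(|P|^p)$. Now apply Lemma 1. ∎

Fix an irrational density point $\alpha$ of $E$. For a Riemann integrable function $g:\mathbb T\to\mathbb C$, put

$$P_Ng(x)=\sum_{n=0}^{N-1}g(n\alpha)e(nx).$$

When $g$ is the indicator of an arc, this is the irrational counterpart of the construction in [1, §2], and I claim no novelty for that choice of spectrum.

**Lemma 4.** *For $p\ge2$,*

$$\lim_{N\to\infty}d_N^{-p}\int_{\mathbb T}|P_Ng|^p=\sum_{j\in\mathbb Z}|\widehat g(j)|^p,\qquad
\liminf_{N\to\infty}d_N^{-p}\int_E|P_Ng|^p\ge|\widehat g(1)|^p+|\widehat g(-1)|^p.$$

*Proof.* By (3) and $|D_N|\le N$, the function $|D_N|^p/d_N^p$ is at most $(\pi/2)^p$ times the Fejér kernel $|D_N|^2/N$. So if $a$ is a density point of a set $A$, the Fejér–Lebesgue theorem gives

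$$\int_{\mathbb T\setminus A}|D_N(x-a)|^p\,dx=o(d_N^p).\tag{4}$$

Suppose first that $g$ is a trigonometric polynomial, of degree at most $M$ with $M\ge1$. Then

$$P_Ng(x)=\sum_{|j|\le M}\widehat g(j)D_N(x+j\alpha).$$

The points $-j\alpha$ are distinct, so we can take disjoint arcs centred at them. Intersect the two arcs centred at $\pm\alpha$ with $E$. This gives disjoint sets $A_j$, with $A_{\pm1}\subset E$, such that $-j\alpha$ is a density point of $A_j$.

By (4), restricting the $j$-th summand to $A_j$, for each $j$, changes the sum by $o(d_N)$ in $L^p$. The restricted summands have disjoint supports and norms $(|\widehat g(j)|+o(1))d_N$. Both claims follow in this case.

For any Riemann integrable $u$, put $s_N^2=\frac1N\sum_{n=0}^{N-1}|u(n\alpha)|^2$. Then $\|P_Nu\|_2^2=Ns_N^2$, and $\|P_Nu\|_\infty\le Ns_N$ by Cauchy–Schwarz. Hence $\|P_Nu\|_p^p\le N^{p-1}s_N^p$. By (3) and Weyl's theorem,

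$$\|P_Nu\|_p/d_N\le\tfrac\pi2s_N\longrightarrow\tfrac\pi2\|u\|_2.\tag{5}$$

For general $g$, apply the first case to the $M$-th Fourier partial sum $g_M$, and apply (5) to $u=g-g_M$. Since $\|g-g_M\|_2\to0$, both claims follow from Minkowski's inequality on letting $M\to\infty$. ∎

If $g\ge0$ and $\int g>0$, then $P_Ng$ has nonnegative coefficients and is nonzero for large $N$. So for $p\ge4$, Lemmas 3 and 4 give

$$\gamma_p\ge\frac{2|\widehat g(1)|^p}{\sum_j|\widehat g(j)|^p}.\tag{6}$$

If $g$ is the indicator of an arc, then $P_Ng$ is already an idempotent, so (6) also holds for $p=2$. Three choices of $g$ give the constants of [3].

**The case $p=2$.** Take $g=\mathbf 1_{[0,t]}$ with $0<t<1$. Then $|\widehat g(1)|=\sin(\pi t)/\pi$ and $\sum|\widehat g(j)|^2=t$. So $\gamma_2\ge2\sin^2x/(\pi x)$ for all $x=\pi t\in(0,\pi)$. Since $\sin^2x$ has period $\pi$, this gives $\gamma_2\ge\kappa$.

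**The case $p=4$.** Take the same $g$ with $t=4/15$. The graph of $g*g$ is a triangle of height $t$ and base $2t$, so $\sum|\widehat g(j)|^4=\|g*g\|_2^2=2t^3/3$. Using $\sin(4\pi/15)>0.7431$ and $\pi^4<97.41$, we get

$$\gamma_4\ge\frac{3\sin^4\pi t}{\pi^4t^3}>0.495.$$

**Any $p\ge4$.** Take the periodized Gaussian $g(s)=\sqrt{2\pi p}\,\sum_{l\in\mathbb Z}\exp(-2\pi^2p(s+l)^2)$. Then $\widehat g(j)=\exp(-j^2/(2p))$, so

$$\gamma_p\ge\frac{2\exp(-1/2)}{\sum_j\exp(-j^2/2)}>\frac{1.213}{2.507}>0.483.$$

## 5. Even exponents: upper bounds

These bounds are known (see [5] and [3, §2]). We include proofs for completeness. Let $f$ be an idempotent with spectrum $H$.

**For even $p$, $c_p\le\frac12$.** The function $w=(f\bar f)^{p/2}$ has nonnegative Fourier coefficients. Hence

$$\int_{\mathbb T} w(x)\sin^2\pi x\,dx=\tfrac12\bigl(\widehat w(0)-\widehat w(1)\bigr)\le\tfrac12\int_{\mathbb T} w.$$

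For $E=(\frac12-\delta,\frac12+\delta)$ this gives $C_p(E)\le1/(2\cos^2\pi\delta)$. Let $\delta\to0$.

**For $p=2$, large gaps destroy concentration.** If $f$ has gaps $>N$, then $fD_N$ is an idempotent with $N|H|$ terms. So $\int|fD_N|^2=N\int|f|^2$. By (3), the set $E=(-\frac1{2N},\frac1{2N})$ satisfies $G_2(E)\le\pi^2/(4N)$. Let $N\to\infty$.

**The bound $c_2\le\kappa$.** Let $U_q$ be the open set of points at distance less than $q^{-2}$ from $\pm1/q$, and let $B=D_q/q$. For $|s|<q^{-2}$ we have $|B(s)-1|\le\pi/q$. Since $|f|$ is even, it follows that for fixed $p$,

$$\int_{U_q}|f|^p\le(2+o(1))\int_{\mathbb T}|f(x)B(x-1/q)|^p\,dx\qquad(q\to\infty),\tag{7}$$

uniformly in $f$.

The $n$-th Fourier coefficient of $f(x)D_q(x-1/q)$ is a sum of $r_n$ distinct $q$-th roots of unity, where $r_n=|H\cap(n-q,n]|$. Note that $\sum_nr_n=q|H|$.

A sum of $r$ distinct $q$-th roots of unity has modulus at most $\sin(\pi r/q)/\sin(\pi/q)$, because its projection on any given direction is maximized by $r$ consecutive roots. Also $\sin^2(\pi r/q)\le\kappa\pi^2r/(2q)$, by the definition of $\kappa$. Parseval's identity now gives

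$$\int_{\mathbb T}|f(x)B(x-1/q)|^2\,dx\le\frac{\kappa\pi^2|H|}{2q^2\sin^2(\pi/q)}=\Bigl(\frac\kappa2+o(1)\Bigr)\int_{\mathbb T}|f|^2.$$

By (7), $c_2\le C_2(U_q)\le\kappa+o(1)$.

Together with §4, this proves (b) and (c). The proof of the Theorem is complete. ∎

## 6. A supplement: open and measurable sets give the same level

**Proposition 5.** *We have $\gamma_p=c_p$ for every $p>0$.*

*Proof.* By the Theorem we may assume $p\ge4$. Fix $E$, and $\alpha$ as in §4. We must show that $C_p(E)\ge c_p$.

Take a large $q$ and an idempotent $f$ with spectrum $H$. Let $I_h$ be the arc $[h/q,(h+1)/q)$ of $\mathbb T$. For $y\in\mathbb T$ put

$$g_y(s)=D_q(y)\sum_{h\in H}e(hy)\mathbf 1_{I_h}(s).$$

Then $Q_N(x,y)=P_Ng_y(x)$ is a trigonometric polynomial in $(x,y)$ with nonnegative coefficients, and it is nonzero for large $N$. Apply Lemma 3 to $Q_N(x,Rx)$ and let $R\to\infty$. By (1),

$$C_p(E)\ge\int_{E\times\mathbb T}|Q_N|^p\Big/\int_{\mathbb T^2}|Q_N|^p.$$

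Divide both integrals by $d_N^p$, let $N\to\infty$, and use Lemma 4 for each $y$. Fatou's lemma applies to the numerator. Dominated convergence applies to the denominator, by the inequality in (5), since $|g_y|\le q|H|$. We obtain

$$C_p(E)\ge\frac{\int\bigl(|\widehat{g_y}(1)|^p+|\widehat{g_y}(-1)|^p\bigr)\,dy}{\sum_j\int|\widehat{g_y}(j)|^p\,dy}.\tag{8}$$

With $B=D_q/q$ as before, direct integration gives

$$|\widehat{g_y}(j)|=\sigma_j\,|B(y)f(y-j/q)|,\qquad\text{where }\sigma_j=\Bigl|\frac{\sin(\pi j/q)}{\pi j/q}\Bigr|,\quad\sigma_0=1.$$

Parseval's identity for $s\mapsto e(rs/q)$ on $[0,1]$, and Parseval's identity on $\mathbb Z/q\mathbb Z$, give respectively

$$\sum_{j\equiv r\ (\mathrm{mod}\ q)}\sigma_j^2=1,\qquad\sum_{r=0}^{q-1}|B(x+r/q)|^2=1.$$

With exponent $p$ in place of $2$, both sums are therefore at most $1$. So the denominator in (8) is at most $\int_{\mathbb T}|f|^p$.

Since $|f|$ and $|B|$ are even, the numerator equals $2\sigma_1^p\int|f(x)B(x-1/q)|^p\,dx$. By (7), this is at least $(1-o(1))\int_{U_q}|f|^p$ as $q\to\infty$, uniformly in $f$. Taking the supremum over $f$ gives

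$$C_p(E)\ge(1-o(1))\,C_p(U_q)\ge(1-o(1))\,c_p.$$

Let $q\to\infty$. ∎

As in [3], the exact value of this constant for even $p\ge4$ is not determined.
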